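# Risk bounds at the i.i.d. rate under Dobrushin's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove generalization bounds for dependent data that have no time order, such as observations on a network or in space. Suppose that, whatever has been seen so far, revealing one more of the $n$ observations changes the conditional laws of the others by at most $K-1$ in summed total variation. We show that the empirical process is then dominated in the convex order, up to a universal constant, by that of about $n/K$ independent observations carrying Laplace multipliers. The comparison holds for every function class, and a Pólya urn shows that it is sharp for every class and every marginal law. It follows that classes of VC dimension $d$ converge uniformly at the optimal rate $\sqrt{d/((1-\alpha)n)}$ under Dobrushin's condition with coefficient $\alpha<1$. This settles the case left open by Dagan, Daskalakis, Dikkala and Jayanti. We illustrate the results on random fields with hard constraints and on sampling designs.

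## 1 Introduction

A risk bound limits how far the training error of a fitted model can understate its error on new data. Most such bounds assume independent and identically distributed (i.i.d.) observations. For time series, blocking lets one reuse them: the series is cut into well-separated pieces, and the number of pieces serves as an effective sample size. This paper carries that principle over to data in which every observation may depend on every other, so that no two pieces are well separated.

For concreteness, let $X_1,\ldots,X_n$ be observations, each containing a response and its covariates, and let $\mu$ be the average of their marginal laws. We identify a predictor with its loss function $f$. Its risk and training error are
$$R(f)=\mu(f):=\int f\,d\mu,\qquad \widehat R_n(f)=\frac1n\sum_{i=1}^n f(X_i).$$
To control every procedure that selects from a class $\mathcal F$, including empirical risk minimization (ERM), we must bound
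$$\|R-\widehat R_n\|_{\mathcal F}:=\sup_{f\in\mathcal F}|R(f)-\widehat R_n(f)|.$$
For independent data and VC dimension $d$, this is of order $\sqrt{d/n}$. The standard notion of weak dependence for unordered data is Dobrushin's condition. To our knowledge, it has been unknown whether the same rate holds there.

Our main result, in Section 5, answers a more general question. It bounds every convex functional of the empirical process by the same functional of a randomly weighted independent sample. The bound has no additive mixing term and no restriction on $\mathcal F$. The optimal rate under Dobrushin's condition is one consequence.

Section 2 collects what we need about independent samples. Section 3 defines our measure of dependence and the blocks, and Section 4 relates them to Dobrushin's condition. Section 5 states the bounds and proves the main one. Section 6 gives examples, Section 7 shows that the bounds are tight, and Section 8 concludes.

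### 1.1 Related work

Yu (1994) and Nobel and Dembo (1993) transferred uniform laws to $\beta$-mixing sequences by blocking. Meir (2000), Mohri and Rostamizadeh (2009) and McDonald, Shalizi and Schervish (2017) developed the method into risk bounds.

We start from the argument of McDonald et al., which has two steps. The first writes the training error as an average over thinned subsamples and uses convexity to keep only one. The second replaces that subsample by an independent one, at a cost in total variation. We retain the first step, with random thinning. The second is unavailable, because a subsample of the size we need can be almost singular to the product of its marginals. Most of our work goes into replacing it.

The closest earlier work is Dagan et al. (2019). Under Dobrushin's condition, they show that a learner based on sample compression attains the i.i.d. rate up to logarithmic factors. Their uniform convergence theorem, stated through the Gaussian complexity of the dependent sample, needs a stronger condition on *log*-influences. That condition requires a positive joint density, which excludes hard constraints and singular dependence. Concentration inequalities for Dobrushin systems (Külske, 2003; Chatterjee, 2005) control the fluctuations of $\|R-\widehat R_n\|_{\mathcal F}$, but not its mean.

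Our dependence measure is a general-state version of the total influence studied by Anari, Liu and Oveis Gharan (2020) and Chen, Liu and Vigoda (2020). Kyng and Song (2018) and Kaufman, Kyng and Soldà (2022) derived Chernoff bounds for binary variables by revealing them in random order. Lemma 7 adapts their argument.

We borrow three further tools:

- the decomposition theorem of Bednorz and Martynek (2022), which rests on Bednorz and Latała (2014);
- the soft local times of Popov and Teixeira (2015);
- the passage from expected suprema to convex order through independent copies, due in the Gaussian setting to van Handel (2025), building on Liu (2025).

The main new step is Lemma 12. It is related in spirit to the coupling of Haghtalab, Roughgarden and Shetty (2021) for adaptive samples with bounded densities, and to the work of Park and Pham (2024) on positive empirical processes.

## 2 Empirical processes for i.i.d. data

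Observations take values in a standard Borel space $\mathcal X$, and all functions are measurable. The letter $C$ denotes universal constants, which may change from line to line. We write $\|P-Q\|_{TV}=\sup_E|P(E)-Q(E)|$.

**Definition 1 (Multiplier process).** Let $Z_1,Z_2,\ldots$ have law $\mu$, let $\xi_1,\xi_2,\ldots$ have the Laplace density $e^{-|x|}/2$, and let $N_\lambda$ be Poisson with mean $\lambda$, all independent. For a real or vector-valued function $f$, put
$$G_\lambda(f)=\sum_{i\le N_\lambda}\xi_i f(Z_i).$$

The quantity $\lambda^{-1}\mathbb E\|G_\lambda\|_{\mathcal F}$ is an analogue of the Rademacher complexity of $\lambda$ independent observations. Increasing $\lambda$ adds independent centered terms to $G_\lambda$. By Jensen's inequality, $\mathbb E\|G_\lambda\|_{\mathcal F}$ is therefore nondecreasing in $\lambda$.

**Definition 2 (Capacity).** A class $\mathcal F$ has capacity at most $D\ge1$ if, for all $k$ and all $z_1,\ldots,z_k$,
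$$\mathbb E\sup_{f\in\mathcal F}\Big|\sum_{i\le k}\varepsilon_if(z_i)\Big|\le\sqrt{Dk},$$
where the $\varepsilon_i$ are independent fair signs.

A class of $[0,1]$-valued functions with VC dimension or pseudo-dimension $d\ge1$ has capacity at most $Cd$. This follows from Dudley's entropy integral and the packing bound of Haussler (1995).

For arbitrary classes we use Talagrand's functionals
$$\gamma_a(T,\rho)=\inf\sup_{t\in T}\sum_{k\ge0}2^{k/a}\operatorname{diam}_\rho A_k(t).$$
The infimum is over increasing sequences of partitions of $T$, with one cell at level $0$ and at most $2^{2^k}$ cells at level $k$. Here $A_k(t)$ is the cell containing $t$. We abbreviate $\gamma_2(\mathcal F)=\gamma_2(\mathcal F,L^2(\mu))$ and $\gamma_1(\mathcal F)=\gamma_1(\mathcal F,L^\infty(\mu))$.

**Theorem 3 (Bednorz and Martynek, 2022; Talagrand, 2021, Theorem 6.8.3).** *Let $\mathcal F\subset L^2(\mu)$ be a finite class of functions with mean zero, and let $S=\mathbb E\max_{f\in\mathcal F}|\sum_{i\le m}f(Z_i)|$. Then $\mathcal F\subset\mathcal F_1+\mathcal F_2$, where $0\in\mathcal F_1$ and*
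$$\sqrt m\,\gamma_2(\mathcal F_1)+\gamma_1(\mathcal F_1)\le CS,\qquad \mathbb E\sup_{f\in\mathcal F_2}\sum_{i\le m}|f(Z_i)|\le CS.$$

Thus every empirical process splits into a part controlled by Bernstein's inequality and a part that needs no cancellation. We transfer the two parts to dependent data separately.

## 3 Dependence without time

Write $X_S=(X_i)_{i\in S}$, and let $\mathcal L(\cdot\mid\cdot)$ denote a conditional law.

**Definition 4 (Influence bound).** A number $K\ge1$ is an influence bound for $X_{1:n}$ if, for every $S\subset\{1,\ldots,n\}$ and $j\notin S$, almost surely
$$\sum_{i\notin S\cup\{j\}}\big\|\mathcal L(X_i\mid X_S,X_j)-\mathcal L(X_i\mid X_S)\big\|_{TV}\le K-1.$$

When $S$ is empty, the expectation of each summand is the $\beta$-mixing coefficient between $X_i$ and $X_j$. Independent data have influence bound $1$, and all data have influence bound $n$.

An influence bound is inherited by subvectors and by concatenations of independent copies. It is also unchanged if $X_i$ is replaced by $(i,X_i)$. We may therefore let each observation record its index, and let functions depend on that index.

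Our blocks will be random subsets of the sample. Fix the constants
$$\kappa=(8e)^{-2},\qquad A=8/\kappa .$$

**Definition 5 (Stable block).** An exchangeable sequence $Y_{1:m}$ is stable if its predictive laws $\mu_t=\mathcal L(Y_{t+1}\mid Y_{1:t})$ satisfy $\|\mu_t-\mu_{t-1}\|_{TV}\le\kappa/m$ almost surely, for $1\le t<m$. Its marginal is $\mu_0$.

The next two lemmas are proved in Appendix B.

**Lemma 6.** *Let $X_{1:n}$ have influence bound $K$, with each observation recording its index. Let $\pi$ be an independent uniform permutation. If $1\le m\le n/(AK)$, then $(X_{\pi(1)},\ldots,X_{\pi(m)})$ is stable with marginal $\mu=n^{-1}\sum_i\mathcal L(X_i)$.*

**Lemma 7.** *If $Y_{1:m}$ is stable with marginal $\mu$ and $\|f\|_\infty\le1/9$, then*
$$\mathbb E\exp\Big(\sum_{t\le m}(f(Y_t)-\mu(f))\Big)\le\exp\big(9m\,\mu(f^2)\big).$$

A stable block need not be close to independent in total variation. A small but fixed fraction of its points may, for instance, be functions of the other points.

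## 4 Dobrushin systems

Let $P_i(\cdot\mid x)$ be a version, defined for all $x$, of the conditional law of $X_i$ given the other coordinates. Put $c_{ii}=0$ and, for $j\ne i$,
$$c_{ij}=\sup\big\{\|P_i(\cdot\mid x)-P_i(\cdot\mid x')\|_{TV}: x,x'\text{ differ only at }j\big\}.$$
Define
$$\alpha=\max_i\sum_jc_{ij},\qquad\alpha^\top=\max_j\sum_ic_{ij}.$$
*Dobrushin's condition* is $\alpha<1$ (Dobrushin, 1970). The transposed condition $\alpha^\top<1$ is also in common use. The two coincide when the coefficients are symmetric.

**Lemma 8.**

1. *If $\alpha^\top<1$, then $1/(1-\alpha^\top)$ is an influence bound for $X_{1:n}$.*
2. *If $\alpha<1$, the indices can be partitioned into sets $V_1,V_2,\ldots$ with $|V_k|\le2^{1-k}n$, such that each $X_{V_k}$ has influence bound $2/(1-\alpha)$.*

The proof, in Appendix B, is Dobrushin's comparison argument followed by a counting step.

## 5 Risk bounds

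### 5.1 Setup and assumptions

**Assumption A.** The sample $X_{1:n}$ has influence bound $K$.

We call $\lambda=n/K$ the *effective sample size*. The process $G_\lambda$ is built from $\mu=n^{-1}\sum_i\mathcal L(X_i)$. The observations need not have the same marginal law.

**Assumption B.** The class $\mathcal F$ is countable and its members take values in $[0,1]$.

The main theorem uses only Assumption A.

### 5.2 Bounded influence

**Theorem 9.** *There is a universal constant $C_0$ with the following property. Under Assumption A, for every $p$, every $\mu$-integrable $v:\mathcal X\to\mathbb R^p$ and every convex $\Phi:\mathbb R^p\to\mathbb R$,*
$$\mathbb E\,\Phi\Big(\frac1n\sum_{i=1}^nv(X_i)-\mu(v)\Big)\le\mathbb E\,\Phi\Big(\frac{C_0}{\lambda}G_\lambda(v)\Big).$$

The right side involves only independent variables, and the dependence enters only through $\lambda$. Since the constant does not depend on $p$, the coordinates of $v$ can range over any function class. Since $\Phi$ is arbitrary, exponential moments and localized suprema transfer along with expectations. We record two consequences before giving the proof.

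**Corollary 10.** *Under Assumptions A and B, for every $x>0$, with probability at least $1-e^{-x}$,*
$$\|R-\widehat R_n\|_{\mathcal F}\le C_0\Big(\frac{\mathbb E\|G_\lambda\|_{\mathcal F}}{\lambda}+2\sqrt{\frac x\lambda}+\frac x\lambda\Big).$$
*If $\mathcal F$ has capacity at most $D$, the right side may be replaced by $C\sqrt{(D+x)/\lambda}$.*

**Corollary 11.** *Suppose in addition that $\mathcal F$ is $\{0,1\}$-valued with VC dimension $d$, where $1\le d\le\lambda$. With probability at least $1-e^{-x}$, every $f\in\mathcal F$ satisfies*
$$R(f)\le2\widehat R_n(f)+C\,\frac{d\log(2e\lambda/d)+x}{\lambda}.$$

Corollary 11 is the classical fast rate for ERM, with $n$ replaced by $\lambda$. Both corollaries are derived in Appendix B.

The proof of Theorem 9 begins with nonnegative functions. We embed part of a stable block in an independent sample. Some points cannot be embedded, but a likelihood-ratio bound forces the others to receive multipliers large enough to compensate.

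**Lemma 12.** *Let $Y_{1:m}$ be stable with marginal $\mu$, where $m=2^{J+1}-1$. Let $\mathcal G$ be a finite class of bounded nonnegative functions. With probability at least $5/8$,*
$$\max_{g\in\mathcal G}\sum_{t\le m}g(Y_t)\le24\,\mathbb E\max_{g\in\mathcal G}\sum_{i\le N_{Am}}|\xi_i|\,g(Z_i).$$

*Proof.* **Step 1: sorting.** Let $g^*$ attain the maximum on the left, with ties broken by a fixed ordering of $\mathcal G$. It is a symmetric function of the block. Sort the block by decreasing value of $g^*$. Then shuffle it uniformly and independently within each group of positions
$$I_j=\{2^j,\ldots,2^{j+1}-1\},\qquad 0\le j\le J.$$
Call the result $W_{1:m}$. Let $P_r$ and $Q_r$ be the laws of $Y_{1:r}$ and $W_{1:r}$.

Take $r=2^{j+1}-1$. Given $Y_{1:m}$, any particular $r$-tuple of indices occupies the first $r$ positions with probability at most $1/\prod_{l\le j}(2^l)!$. There are at most $m^r$ tuples. By exchangeability, the observations at each tuple have law $P_r$. Also
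$$(2^l)!\ge(2^l/e)^{2^l}\ge\prod_{t\in I_l}\frac{t}{2e}.$$
Hence, as measures,
$$Q_r\le\Big(\prod_{t\le r}\frac{2em}{t}\Big)P_r .$$
In particular, $Q_m\ll P_m$.

Let $q_t=\mathcal L(W_t\mid W_{1:t-1})$. Let $p_t$ be the predictive law $\mu_{t-1}$ of the original block, evaluated at $W_{1:t-1}$. Almost surely $q_t\ll p_t$, and stability gives $\|p_t-\mu\|_{TV}\le\kappa t/m$. With $\ell_t=dq_t/dp_t$, the chain rule for densities gives
$$\prod_{t\le r}\ell_t(W_t)\le\prod_{t\le r}\frac{2em}{t}\qquad(r=1,3,7,\ldots,m).\tag{1}$$

**Step 2: embedding.** Adjoin a point $\dagger$ to $\mathcal X$. Let $\Pi$ be a Poisson process on $(\mathcal X\cup\{\dagger\})\times(0,\infty)$ with intensity $(\mu+\delta_\dagger)\otimes du$. We call the two coordinates of a point its location and its height.

We generate $W_{1:m}$ from $\Pi$ one term at a time. Given $W_{1:t-1}$, write $q_t=h_t\mu+q_t^\perp$ with $q_t^\perp$ singular to $\mu$, and set $h_t(\dagger)=q_t^\perp(\mathcal X)$. Apply Lemma 17, with density $h_t$, to the Poisson process left by the previous step. This produces an exponential variable $E_t$ and selects a point. If its location is in $\mathcal X$, let $W_t$ be that location. Otherwise, draw $W_t$ from the normalization of $q_t^\perp$, using fresh randomness.

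The resulting sequence has law $Q_m$. The $E_t$ are i.i.d. standard exponentials, independent of that sequence. Put
$$L_t=\sum_{s\le t}E_sh_s,\qquad T_t=\sum_{s\le t}E_s,$$
so that $\mu(L_t)\le T_t$. If the point selected at step $t$ is located in $\mathcal X$, its original height in $\Pi$ is $U_t=L_t(W_t)$. Otherwise set $U_t=\infty$.

Let $\zeta_t=\log_+(Am/U_t)$. The selected points are distinct, so
$$\sum_{t\le m}\zeta_t\,g^*(W_t)\le H:=\max_{g\in\mathcal G}\sum_{(z,u)\in\Pi,\ z\ne\dagger}g(z)\log_+\frac{Am}{u}.\tag{2}$$
The number of points of $\Pi$ in $\mathcal X\times(0,Am)$ is Poisson with mean $Am$. Their values $\log(Am/u)$ are standard exponentials, independent of their locations. Thus $\mathbb EH$ is the expectation in the statement.

**Step 3: the multipliers are large.** Let
$$O_t=\Big\{z:\frac{dp_t}{d(p_t+\mu)}(z)>\frac23\Big\}.$$
On $O_t$ we have $\mu\le p_t/2$, so
$$p_t(O_t)\le2\|p_t-\mu\|_{TV}\le2\kappa t/m.$$
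Off $O_t$ we have $p_t\le2\mu$. Since $q_t\ll p_t$, the measure $q_t^\perp$ is carried by $O_t$. Therefore $U_t=L_t(W_t)$ whenever $W_t\notin O_t$.

Define
$$a_t=\frac{m}{4\kappa t}\mathbf 1_{O_t}+\frac{L_t}{4T_t}\mathbf 1_{O_t^c}.$$
Each term has $p_t$-integral at most $1/2$. Conditionally on $E_{1:m}$, the function $a_t$ is determined by $W_{1:t-1}$. It follows that $\prod_{t\le r}a_t(W_t)/\ell_t(W_t)$ is a nonnegative supermartingale starting at $1$. It stays at most $8$ with probability at least $7/8$.

The averages $T_t/t$ form a reverse martingale with mean $1$. They also stay at most $8$ with probability at least $7/8$.

Suppose both events occur. By (1), for $r=1,3,7,\ldots,m$,
$$\prod_{t\le r}\frac{t\,a_t(W_t)}{2em}\le8.$$
If $W_t\in O_t$, the $t$-th factor equals $1/(8e\kappa)=8e$. Otherwise it equals
$$\frac{tU_t}{8emT_t}\ge\frac{U_t}{64em}=8e\,\frac{U_t}{Am}.$$
In either case the factor is at least $8e\cdot e^{-\zeta_t}$. Taking logarithms,
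$$\sum_{t\le r}\zeta_t\ge r\log(8e)-\log8\ge r\qquad(r=1,3,7,\ldots,m).\tag{3}$$

**Step 4: summation.** Let $w_j=\min_{t\in I_j}g^*(W_t)$. These numbers are nonnegative and nonincreasing, and $g^*(W_t)\le w_{j-1}$ for $t\in I_j$, $j\ge1$. Using this fact, and then (3) with summation by parts,
$$\sum_{t\le m}g^*(W_t)\le3\sum_j2^jw_j\le3\sum_jw_j\sum_{t\in I_j}\zeta_t\le3H.$$
The last inequality uses (2). This holds with probability at least $3/4$, and $H\le8\,\mathbb EH$ with probability at least $7/8$. ∎

We next allow cancellation.

**Lemma 13.** *Let $Y_{1:m}$ be as in Lemma 12, and let $\mathcal F$ be a finite class of bounded functions. With probability at least $1/2$,*
$$\max_{f\in\mathcal F}\Big|\sum_{t\le m}(f(Y_t)-\mu(f))\Big|\le C\,\mathbb E\|G_{Am}\|_{\mathcal F}.$$

*Proof.* Write $G=G_{Am}$, $\Gamma=\mathbb E\|G\|_{\mathcal F}$ and $\bar f=f-\mu(f)$. Symmetrization, together with $\mathbb E|\xi_i|=1$ and $\mathbb P(N_{Am}\ge m)\ge1/2$, gives
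$$S:=\mathbb E\max_f\Big|\sum_{i\le m}\bar f(Z_i)\Big|\le2\,\mathbb E\max_f\Big|\sum_{i\le m}\xi_if(Z_i)\Big|\le4\Gamma.$$
Averaging over the $Z_i$ shows that $|\mu(f)|\,\mathbb E|G(1)|\le\mathbb E|G(f)|$. Hence $\mathbb E\max_f|G(\bar f)|\le2\Gamma$.

By Theorem 3, we can write each $\bar f$ as $f_1+f_2$, so that the class $\mathcal F_1=\{f_1:f\in\mathcal F\}\cup\{0\}$ satisfies
$$\sqrt m\,\gamma_2(\mathcal F_1)+\gamma_1(\mathcal F_1)\le C\Gamma,\qquad\text{and}\qquad m\max_f\mu(|f_2|)\le C\Gamma.\tag{4}$$
The functions $f_1$, and hence $f_2$, can be taken bounded. Since $\mu(f_1)=-\mu(f_2)$,
$$\Big|\sum_t\bar f(Y_t)\Big|\le\Big|\sum_t(f_1(Y_t)-\mu(f_1))\Big|+m\mu(|f_2|)+\sum_t|f_2(Y_t)|.\tag{5}$$

By Lemmas 7 and 16 and (4), the maximum of the first term has expectation at most $C\Gamma$. It is therefore at most $C\Gamma$ with probability at least $7/8$, after enlarging $C$. The second term is bounded in (4).

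For the third term we use Lemma 12. Symmetrization and contraction (Ledoux and Talagrand, 1991), applied conditionally on $N_{Am}$, give
$$\mathbb E\max_f\sum_{i\le N_{Am}}|\xi_if_2(Z_i)|\le Am\max_f\mu(|f_2|)+2\,\mathbb E\max_f|G(f_2)|.\tag{6}$$
If $\|h\|_\infty\le1/9$, then
$$\mathbb Ee^{G(h)}=\exp\Big(Am\,\mu\Big(\frac{h^2}{1-h^2}\Big)\Big)\le\exp\big(2Am\,\mu(h^2)\big).$$
So Lemma 16 also gives $\mathbb E\max_f|G(f_1)|\le C\Gamma$. Because $G(f_2)=G(\bar f)-G(f_1)$, the right side of (6) is at most $C\Gamma$. By Lemma 12, the maximum of the third term in (5) is at most $C\Gamma$ with probability at least $5/8$. The two events occur together with probability at least $1/2$. ∎

*Proof of Theorem 9.* A finite convex function is an increasing limit of maxima of finitely many affine functions. By monotone convergence, we may assume that
$$\Phi(y)=\max_{a\in\mathcal A}(\langle a,y\rangle+b_a)$$
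for a finite set $\mathcal A\subset\mathbb R^p$. Such a function is Lipschitz, so by truncation we may also assume that $v$ is bounded.

Let $V=n^{-1}\sum_iv(X_i)-\mu(v)$, and let $T\in\mathcal A$ attain the maximum defining $\Phi(V)$. Put $s=\mathbb E\langle T,V\rangle$ and $b=\mathbb Eb_T$. Then $\mathbb E\Phi(V)=s+b$.

Take $M$ independent copies of the whole sample, with corresponding pairs $(V_l,T_l)$. Let each observation record its copy and its index. The combined sample has size $Mn$ and influence bound $K$. Fix $\epsilon>0$ and define
$$\mathc{T}=\Big\{\mathbf a\in\mathcal A^M:\frac1M\sum_lb_{a_l}\ge b-\epsilon\Big\}.$$
This set is nonempty; fix an element $\mathbf a^0$. Let $f_{\mathbf a}$ take the value $\langle a_l,v(x)\rangle$ at an observation $x$ from copy $l$. Put $\mathcal F=\{f_{\mathbf a}-f_{\mathbf a^0}:\mathbf a\in\mathcal T\}$. These classes are bounded uniformly in $M$.

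By the law of large numbers, $\mathbf T=(T_1,\ldots,T_M)$ lies in $\mathcal T$ with probability tending to one. Let $f=f_{\mathbf T}-f_{\mathbf a^0}$. Its average over the combined sample, minus its integral under the mean marginal of that sample, is
$$\frac1M\sum_l\langle T_l-a_l^0,V_l\rangle.$$
This tends to $s$ in probability.

Now let $m$ be the largest integer of the form $2^j-1$ with $m\le M\lambda/A$. For large $M$ we have $m\ge M\lambda/(3A)$. Draw a random block of $m$ observations from the combined sample. Conditionally on the data, the block average of $f$ differs from its full average by a centered variable with variance $O(1/m)$. So, with probability tending to one, some member of $\mathcal F$ has centered block average at least $s-\epsilon$.

The block is stable by Lemma 6. For large $M$, Lemma 13 therefore gives
$$s-\epsilon\le\frac Cm\,\mathbb E\|G_{Am}\|_{\mathcal F}\le\frac{3AC}{M\lambda}\,\mathbb E\|G_{M\lambda}\|_{\mathcal F},\tag{7}$$
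where the multiplier processes use the mean marginal of the combined sample.

Splitting the Poisson sample by copy gives $G_{M\lambda}(f_{\mathbf a})=\sum_l\langle a_l,G^{(l)}\rangle$, where the $G^{(l)}$ are independent copies of $G_\lambda(v)$. This process is symmetric, and $0\in\mathcal F$. Hence
$$\mathbb E\|G_{M\lambda}\|_{\mathcal F}\le2\,\mathbb E\max_{\mathbf a\in\mathcal T}\sum_l\langle a_l,G^{(l)}\rangle.$$
Put $C_0=6AC$. Using $\langle a,y\rangle\le\Phi(y)-b_a$ and the definition of $\mathcal T$, we obtain from (7)
$$s-\epsilon\le\mathbb E\max_{\mathbf a\in\mathcal T}\frac1M\sum_l\Big\langle a_l,\frac{C_0}{\lambda}G^{(l)}\Big\rangle\le\mathbb E\,\Phi\Big(\frac{C_0}{\lambda}G_\lambda(v)\Big)-b+\epsilon.$$
Letting $\epsilon\to0$ completes the proof. ∎

### 5.3 Bounds for Dobrushin systems

If $\alpha^\top<1$, Lemma 8 shows that all the results above hold with $\lambda=(1-\alpha^\top)n$. Under the condition $\alpha<1$ alone, we apply them to each part of the partition in that lemma.

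**Theorem 14.** *Suppose that $\alpha<1$, that Assumption B holds, and that $\mathcal F$ has capacity at most $D$. For every $x>0$, with probability at least $1-e^{-x}$,*
$$\|R-\widehat R_n\|_{\mathcal F}\le C\sqrt{\frac{D+x}{(1-\alpha)n}}.$$

For classification with VC dimension $d$, ERM therefore has excess risk at most $\epsilon$, with probability at least $1-\delta$, once
$$n\ge C\,\frac{d+\log(1/\delta)}{(1-\alpha)\epsilon^2}.$$
The learner does not need to know $\alpha$ or the dependence graph.

## 6 Bounds in practice

To apply the results, one needs only an influence bound. We give two families of examples.

### 6.1 Random fields

Let $\sigma$ be a random field on a graph of maximum degree $\Delta$. Given $\sigma$, generate the data at each vertex $i$ independently, from a law depending only on $i$ and $\sigma_i$. The pairs consisting of $\sigma_i$ and the data at $i$ have the same influence bounds as $\sigma$. The loss may ignore $\sigma_i$, so our results apply even when the field is hidden.

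For a uniform proper coloring with $q>2\Delta$ colors, neighboring vertices have $c_{ij}\le1/(q-\Delta)$, and the other coefficients vanish. Thus $K=(q-\Delta)/(q-2\Delta)$ is an influence bound. The log-influences of this field are infinite.

Assumption A also reaches beyond Dobrushin's condition. For the hard-core model with fugacity at most $1-\delta$ times the tree uniqueness threshold, Chen, Liu and Vigoda (2020) bound the total influence of any vertex, under any conditioning, by $O(1/\delta)$. The effective sample size is then at least a constant times $\delta n$.

### 6.2 Sampling designs

Let $X_i\in\{0,1\}$ indicate whether unit $i$ belongs to a sample of fixed size, and put $\pi_i=\mathbb EX_i$. Suppose the indicators remain pairwise nonpositively correlated after conditioning on any $X_S$. This holds for fixed-size strongly Rayleigh measures, including projection determinantal processes and uniform spanning trees (Borcea, Brändén and Liggett, 2009).

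Revealing $X_j$ moves all the other inclusion probabilities in the same direction. Since the sample size is fixed, their total change is at most one. Hence $K=2$.

For any vectors $a_i$, Theorem 9 shows that $\sum_i(X_i-\pi_i)a_i$ is dominated in the convex order by
$$2C_0\sum_i\Big(\sum_{l\le N_i}\xi_{il}\Big)a_i,$$
where the $N_i$ are independent Poisson variables with means $\pi_i/2$. This controls the error of the Horvitz–Thompson estimator in every norm by a sum with independent coefficients.

## 7 Properties of the results

### 7.1 How tight are the bounds?

Consider the Pólya urn with base law $\mu$ and parameter $\theta>0$:
$$\mathcal L(X_{t+1}\mid X_{1:t})=\frac{\theta\mu+\sum_{s\le t}\delta_{X_s}}{\theta+t}.$$
This single example attains our bound for all classes. Write $\bar{\mathcal F}=\{f-\mu(f):f\in\mathcal F\}$.

**Theorem 15.** *Let $K\ge2$, $\lambda=n/K$ and $\theta=n/(K-1)$. The urn has marginal $\mu$, influence bound $K$, and $\alpha,\alpha^\top\le1-1/K$. For every $\mu$ and every class satisfying Assumption B,*
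$$\frac1{8\lambda}\,\mathbb E\|G_\lambda\|_{\bar{\mathcal F}}\le\mathbb E\|R-\widehat R_n\|_{\mathcal F}\le\frac{C_0}{\lambda}\,\mathbb E\|G_\lambda\|_{\bar{\mathcal F}}.$$

Suppose $\mu$ is uniform on $d$ shattered points, with $2\le d\le\lambda$. The lower bound is then of order $\sqrt{d/\lambda}$, as shown in Appendix B. Theorem 14 thus has the right dependence on $d$, $n$ and $\alpha$ simultaneously.

The Laplace multipliers are also necessary. For the singletons of a sufficiently large finite set with uniform $\mu$, the expected maximum is of order $\log\lambda$. Gaussian multipliers would give only $\sqrt{\log\lambda}$.

### 7.2 Structural risk minimization

Let $\mathcal F_1,\mathcal F_2,\ldots$ have capacities at most $D_1,D_2,\ldots$, and suppose an upper bound on $\alpha$ is available. Let $B_k$ be the bound of Theorem 14 for $\mathcal F_k$, with $x$ replaced by $x+\log(2k^2)$. By a union bound, all these inequalities hold together with probability at least $1-e^{-x}$. On that event, a minimizer $\widehat f$ of $\widehat R_n(f)+B_k$ over $k$ and $f\in\mathcal F_k$ satisfies
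$$R(\widehat f)\le\inf_k\Big\{\inf_{f\in\mathcal F_k}R(f)+2B_k\Big\}.$$

## 8 Conclusion

The notion of an effective sample size does not need a time order. A sample with influence bound $K$ is controlled, for every function class, by $n/K$ independent observations with Laplace weights. Under Dobrushin's condition, this gives uniform convergence at the optimal rate.

The results have limits. The constants are not optimized. Under $\alpha<1$ alone, we obtain the convex comparison on each part of a partition, which suffices for Theorem 14, but we have not proved it for the whole sample. Finally, our complexity term is computed from an independent sample. We do not know whether the Rademacher complexity of the dependent sample itself always suffices.

## A Auxiliary results

**Lemma 16 (Generic chaining).** *Let $H$ be a centered random linear functional on bounded functions. Suppose that $\mathbb Ee^{H(f)}\le e^{w\mu(f^2)}$ whenever $\|f\|_\infty\le1/9$. For every finite class $\mathcal F$ of bounded functions containing $0$,*
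$$\mathbb E\|H\|_{\mathcal F}\le C\big(\sqrt w\,\gamma_2(\mathcal F)+\gamma_1(\mathcal F)\big).$$

*Proof.* Chernoff's method gives
$$\mathbb P(|H(f)-H(g)|\ge u)\le2\exp\Big(-\min\Big\{\frac{u^2}{\rho_2(f,g)^2},\frac u{\rho_1(f,g)}\Big\}\Big),$$
with $\rho_2(f,g)=2\sqrt w\,\|f-g\|_{L^2(\mu)}$ and $\rho_1(f,g)=18\|f-g\|_{L^\infty(\mu)}$. For processes with such increments, Talagrand (2021, Theorem 4.5.13) bounds $\mathbb E\sup_{f,g}|H(f)-H(g)|$ by $C(\gamma_2(\mathcal F,\rho_2)+\gamma_1(\mathcal F,\rho_1))$. ∎

**Lemma 17 (Popov and Teixeira, 2015, Proposition 4.1).** *Let $\nu$ be a finite measure on a standard Borel space, let $h$ be a probability density with respect to $\nu$, and let $\Pi$ be Poisson with intensity $\nu\otimes du$. Almost surely a unique point $(z,u)\in\Pi$ minimizes $u/h(z)$. Call the minimum $E$. Then $(z,E)$ has law $h\nu\otimes\operatorname{Exp}(1)$. The remaining points, mapped by $(z',u')\mapsto(z',u'-Eh(z'))$, form a process with the same law as $\Pi$, independent of $(z,E)$.*

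**Lemma 18.** *Under Assumption B, $H=\|G_\lambda\|_{\mathcal F}$ satisfies*
$$\log\mathbb Ee^{s(H-\mathbb EH)}\le\frac{\lambda s^2}{1-s}\qquad(0<s<1).$$

*Proof.* Split the Poisson sample into $M$ independent samples of mean size $\lambda/M$, and reveal them in turn. Let $L_k$ be the sum of the $|\xi_i|$ in sample $k$, and let $H^{(k)}$ be the supremum with that sample removed.

The $k$-th martingale difference of $H$ is $D_k-\mathbb E_{k-1}D_k$, where $D_k=\mathbb E_k(H-H^{(k)})$ and $|D_k|\le L_k$. Its conditional log-moment generating function is at most
$$\mathbb E(e^{sL_k}-1-sL_k)=\exp\Big(\frac{\lambda s}{M(1-s)}\Big)-1-\frac{\lambda s}M.$$
Sum over $k$ and let $M\to\infty$. ∎

## B Proofs of selected results

*Proof of Lemma 6.* The permuted sample is exchangeable with marginal $\mu$. Put $S=\{\pi(1),\ldots,\pi(t-1)\}$ and $j=\pi(t)$. The law $\mu_{t-1}$ is the average of $\mathcal L(X_i\mid X_S)$ over $i\notin S$.

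Removing $j$ from this average changes it by at most $1/(n-t+1)$. Conditioning the remaining terms on $X_j$ changes it by at most $(K-1)/(n-t)$ and produces $\mu_t$. For $t<m\le n/2$, the total change is at most $2K/n\le\kappa/m$. ∎

*Proof of Lemma 7.* Condition on $Y_{1:t}$, where $t<m$. Let $\mu_{t+1}^y$ be the next predictive law when $Y_{t+1}=y$. Define the signed kernel
$$k(y,\cdot)=(m-t-1)(\mu_{t+1}^y-\mu_t),$$
with $k=0$ when $t=m-1$. Stability gives $|k|(y,\mathcal X)\le2\kappa\le1$.

By exchangeability, the signed measure $\mu_t(dy)k(y,dz)$ is symmetric. So is its total variation measure $\mu_t(dy)|k|(y,dz)$. For bounded $g$, symmetry and Cauchy–Schwarz therefore give
$$\int k(y,g)\,\mu_t(dy)=0,\qquad\int k(y,g)^2\mu_t(dy)\le\iint g(z)^2|k|(y,dz)\,\mu_t(dy)\le\mu_t(g^2).$$

Take $g=f+9f^2$, so that $|g|\le2|f|$. Put
$$\Psi_t=\sum_{s\le t}f(Y_s)+(m-t)\mu_t(g),$$
omitting the last term when $t=m$. Then $\Psi_{t+1}-\Psi_t=D_t-9\mu_t(f^2)$, where
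$$D_t=f(Y_{t+1})-\mu_t(f)+k(Y_{t+1},g).$$
Conditionally, $D_t$ is centered, $|D_t|\le4/9$, and $\mathbb E D_t^2\le9\mu_t(f^2)$. Since $e^u\le1+u+u^2$ for $|u|\le1$, the process $e^{\Psi_t}$ is a supermartingale. The lemma is the inequality $\mathbb Ee^{\Psi_m}\le e^{\Psi_0}$. ∎

*Proof of Lemma 8.* Under either hypothesis, the matrix series $(b_{ij})=\sum_{k\ge0}c^k$ converges. We first show that
$$\|\mathcal L(X_i\mid X_S,X_j)-\mathcal L(X_i\mid X_S)\|_{TV}\le b_{ij}\quad\text{a.s.}\qquad(i\notin S\cup\{j\}).\tag{8}$$

Fix the value of $X_S$ and two values of $X_j$, and let $I$ be the set of remaining indices. For almost all such choices, each of the two conditional laws of $X_I$ is invariant under the corresponding updates $P_i$, $i\in I$.

Start a Gibbs sampler from each law. At every step, update the same uniformly chosen coordinate in both, using a maximal coupling. The vector $u(t)$ of disagreement probabilities satisfies
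$$u(t+1)\le\Big(1-\frac1{|I|}\Big)u(t)+\frac1{|I|}\big(c_{II}u(t)+c_{Ij}\big).$$
Hence $\limsup_tu(t)\le\sum_{k\ge0}c_{II}^kc_{Ij}\le b_{Ij}$, entrywise. Both samplers are stationary, so their $i$-th marginals differ by at most $b_{ij}$. Averaging over the second value of $X_j$ proves (8).

Since $b_{jj}\ge1$, any subvector $X_V$ has influence bound $\max_{j\in V}\sum_{i\in V}b_{ij}$. The column sums of $b$ are at most $1/(1-\alpha^\top)$ when $\alpha^\top<1$. This proves part 1.

When $\alpha<1$, the row sums of $b$ are at most $1/(1-\alpha)$. So in any set $V$, at least half of the indices $j$ satisfy $\sum_{i\in V}b_{ij}\le2/(1-\alpha)$. Starting with all the indices, remove those with this property to form $V_1$. Repeat on the remainder to form $V_2,V_3,\ldots$. This proves part 2. ∎

*Proof of Corollary 10.* Apply Theorem 9 to finite subclasses, with $\Phi$ the exponential of a multiple of the maximum norm. Monotone convergence and Lemma 18 give, for $0<s<1$,
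$$\mathbb E\exp\Big(\frac{s\lambda}{C_0}\|R-\widehat R_n\|_{\mathcal F}\Big)\le\exp\Big(s\,\mathbb E\|G_\lambda\|_{\mathcal F}+\frac{\lambda s^2}{1-s}\Big).$$
Chernoff's method gives the first claim.

For the second, write $\xi_i=\operatorname{sgn}(\xi_i)\int_0^\infty\mathbf 1\{|\xi_i|>u\}\,du$. The number of terms with $|\xi_i|>u$ is Poisson with mean $\lambda e^{-u}$. Therefore
$$\mathbb E\|G_\lambda\|_{\mathcal F}\le\int_0^\infty\sqrt{D\lambda e^{-u}}\,du=2\sqrt{D\lambda}.$$
This suffices when $x\le\lambda$. When $x>\lambda$, use $\|R-\widehat R_n\|_{\mathcal F}\le1$. ∎

*Proof of Corollary 11.* We may assume that $\mathcal F$ is finite. For $s>0$, Theorem 9 and the symmetry of $G_\lambda$ give
$$\mathbb E\exp\Big(s\lambda\max_f\big(\tfrac12R(f)-\widehat R_n(f)\big)\Big)\le\mathbb E\exp\Big(s\max_f\big(C_0G_\lambda(f)-\tfrac12\lambda\mu(f)\big)\Big).$$
By Jensen's inequality, the right side can only increase if $\lambda\mu(f)$ is replaced by the sum of $f$ over an independent Poisson sample of mean size $\lambda$. Merging the two samples gives the upper bound
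$$\mathbb E\max_f\exp\Big(s\sum_{i\le N_{2\lambda}}\eta_if(Z_i)\Big).$$
Here the $\eta_i$ are independent and equal $C_0\xi_i$ or $-1/2$, each with probability one half.

Since $\mathbb E\eta_i<0$, some universal $s>0$ satisfies $\mathbb Ee^{s\eta_i}\le1$. Conditionally on the points, the last expectation is then at most the number of distinct restrictions of $\mathcal F$ to them. By Sauer's lemma, this number has mean at most
$$\sum_{k\le d}\mathbb E\binom{N_{2\lambda}}k=\sum_{k\le d}\frac{(2\lambda)^k}{k!}\le\Big(\frac{2e\lambda}d\Big)^d.$$
Markov's inequality finishes the proof. ∎

*Proof of Theorem 14.* Apply Corollary 10 to each $X_{V_k}$ from Lemma 8, with $x+k$ in place of $x$. The failure probabilities sum to at most $e^{-x}$. Outside these events,
$$n\|R-\widehat R_n\|_{\mathcal F}\le C\sum_{k\ge1}\sqrt{\frac{|V_k|(D+x+k)}{1-\alpha}}\le C\sqrt{\frac{n(D+x)}{1-\alpha}},$$
because $|V_k|\le2^{1-k}n$. ∎

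*Proof of Theorem 15.* The urn is conditionally i.i.d. given a Dirichlet process $P$ with parameter $\theta\mu$ (Blackwell and MacQueen, 1973). By exchangeability, $c_{ij}\le1/(\theta+n-1)$. Hence $\alpha,\alpha^\top\le1-1/K$. Lemma 8 gives the influence bound, and Theorem 9 gives the upper estimate.

For the lower estimate, write $P=\Lambda/\Lambda(\mathcal X)$, where $\Lambda$ is a gamma process. Its total mass has mean $\theta$ and is independent of $P$ (Ferguson, 1973). Jensen's inequality gives
$$\mathbb E\|R-\widehat R_n\|_{\mathcal F}\ge\mathbb E\|P\|_{\bar{\mathcal F}}=\theta^{-1}\mathbb E\|\Lambda\|_{\bar{\mathcal F}}.$$

The atoms of $\Lambda$ and their masses form a Poisson process with intensity $\theta\mu(dz)\,u^{-1}e^{-u}du$. Since $u^{-1}e^{-u}\ge2e^{-2u}$, the process $\Lambda$ contains an independent summand distributed as $\frac12\sum_{i\le N_\theta}|\xi_i|\delta_{Z_i}$. The remainder is centered on $\bar{\mathcal F}$, so removing it cannot increase the expected supremum.

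The difference of two independent copies of that summand has the law of $\frac12G_{2\theta}$. Thus
$$\mathbb E\|\Lambda\|_{\bar{\mathcal F}}\ge\tfrac14\,\mathbb E\|G_{2\theta}\|_{\bar{\mathcal F}}.$$
The lower estimate follows from $\lambda\le\theta\le2\lambda$.

Finally, let $\mu$ be uniform on $d$ shattered points, where $2\le d\le\lambda$. Let $g_1,\ldots,g_d$ be the sums of the multipliers at these points, and let $\bar g$ be their average. The $g_a$ are independent and symmetric, with second moment $2\lambda/d$ and fourth moment at most $C(\lambda/d)^2$. By Hölder's inequality, $\mathbb E|g_a|\ge C^{-1}\sqrt{\lambda/d}$. Therefore
$$\mathbb E\|G_\lambda\|_{\bar{\mathcal F}}=\frac12\sum_{a\le d}\mathbb E|g_a-\bar g|\ge\frac{d-1}2\,\mathbb E|g_1|\ge C^{-1}\sqrt{d\lambda},$$
which gives the lower bound stated after the theorem. ∎
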